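\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ca}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\W}{W_1^1(\mathbb{R}^n)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}

\title[Sharp descriptions of traces for $p=1$]{Sharp descriptions of traces of the Sobolev space $W_1^1(\mathbb{R}^n)$ to arbitrary closed subsets of $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\R^n$, $n\ge2$, be an arbitrary closed set. We obtain a sharp intrinsic description of the trace space $\W|_S$. Up to constants depending only on $n$, the trace norm of $f$ is the sum of a weighted $L_1$-norm, the variation of $f$ along $S$, and a Gagliardo-type double integral against a measure on $S\times S$ that depends only on $S$. No regularity or thickness of $S$ is assumed. We also show that for every $d\in(n-1,n]$ there is a compact Ahlfors--David $d$-regular set for which no bounded linear extension operator exists.
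\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The trace problem asks which functions on a closed set $S\subset\R^n$ are restrictions of functions from $W_p^1(\R^n)$. For $p>n$ the answer is known for every $S$. For $p\in(1,n]$, Tyulenev \cite{T1} described the traces to compact sets of positive Hausdorff content up to an arbitrarily small loss in the exponent. He noted that the problem is open for $p=1$ as well, and left this case aside. In this paper \textit{we give a sharp description of the traces for $p=1$ and for every closed set $S$.}

Let $n\ge2$ and $\|F|\W\|:=\|F\|_{L_1}+\sum_i\|\partial_iF\|_{L_1}$. We write $\HH$ for the $(n-1)$-dimensional Hausdorff measure and $\HH_\infty$ for the corresponding content. The $\HH$-null sets are exactly the sets of zero $1$-capacity. For $F\in\W$, $\HH$-almost every point is a Lebesgue point. The \textit{trace} $F|_S$ is the restriction to $S$ of the precise representative $\overline F$, taken modulo $\HH$-null sets. The \textit{trace space} $\W|_S$ carries the quotient norm. For $p=1$, Problem A of \cite{T1} reads as follows.

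\medskip
\textbf{Problem A.} \textit{Let $S\subset\R^n$ be a nonempty closed set.}

(\textbf{Q}1) \textit{Which Borel functions $f:S\to\R$ belong to $\W|_S$?}

(\textbf{Q}2) \textit{How can the trace norm be expressed, up to universal constants, through the values of $f$ and the geometry of $S$?}

(\textbf{Q}3) \textit{Is there a bounded linear extension operator from $\W|_S$ to $\W$?}
\medskip

We recall what is known.

(\textbf{H}1) If $S$ is a hyperplane or a Lipschitz graph, the trace space is $L_1(S,\HH)$, by Gagliardo's theorem \cite{Ga}. His extension operator is nonlinear, and Peetre \cite{Pe} proved that no linear one exists; see also \cite{PW}.

(\textbf{H}2) Gagliardo's theorem has been carried over to boundaries of sufficiently regular domains, in $\R^n$ and in metric spaces \cite{AG,MSS,Ma}. The closest recent work is Tyulenev's paper \cite{T2}. It describes the traces of weighted $W_1^1$-spaces, with $A_1$-weights, to Ahlfors--David regular sets of codimension one. Chikalov \cite{Ch1,Ch2} treated the limiting Besov spaces on regular sets.

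(\textbf{H}3) For $p>1$, sharp descriptions are known for Ahlfors--David $d$-regular sets \cite{JW} and for $d$-thick sets \cite{TV}, when $p>n-d$, and for all closed sets when $p>n$ \cite{Sh}. They use Besov norms or maximal functions, and they do not pass to $p=1$. For instance, let $S=[0,1]^{n-1}\times\mathcal C$, where $\mathcal C$ is the ternary set, and let $f$ be the indicator of the part of $S$ above a gap of $\mathcal C$. The trace norm of $f$ is bounded independently of the gap. For a gap of generation $k$ with an alternating address, however, each of the $k$ coarser generations contributes a fixed amount to the Besov norm.

For $p=1$ we know of no earlier description that covers even the Ahlfors--David $d$-regular sets with $n-1<d<n$.

Two definitions are needed to state our results. A function $f:S\to\R$ is \textit{quasicontinuous} if there are open sets $G$ with $\HH_\infty(G)$ arbitrarily small such that $f|_{S\setminus G}$ is continuous. A Borel function $g\ge0$ on $S$ is a \textit{line gradient} of $f$ if, for almost every line $\ell$ parallel to a coordinate axis,
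\begin{equation}\label{linegrad}
\mathcal L^1(f(K))\le\int_Kg\,d\mathcal H^1\qquad\text{for all compact sets }K\subset S\cap\ell .
\end{equation}
We put $V_S(f):=\inf\int_Sg\,dx$, the infimum being taken over all line gradients, with $\inf\emptyset=+\infty$. If $S$ has Lebesgue measure zero, then $V_S(f)$ is $0$ or $+\infty$, and it vanishes exactly when $f(S\cap\ell)$ is a null set for almost every such line.

\medskip
\textbf{Answer to (Q1) and (Q2)} (Theorem \ref{main}). \textit{For every closed set $S$ we construct Borel measures $\kappa$ on $S$ and $\pi$ on $S\times S$ with the following property. A Borel function $f:S\to\R$ belongs to $\W|_S$ if and only if it is quasicontinuous and}
\begin{equation}\label{formula}
\NN(f):=\int_S|f|\,d\kappa+V_S(f)+\iint_{S\times S}|f(x)-f(y)|\,d\pi(x,y)<+\infty .
\end{equation}
\textit{The trace norm is comparable to $\NN(f)$, with constants depending only on $n$.}

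\medskip
\textbf{Answer to (Q3)} (Theorem \ref{nolinear}). \textit{If $\mathcal C\subset\R$ is any Cantor set and $S=[0,1]^{n-1}\times\mathcal C$, then there is no bounded linear extension operator.}
\medskip

Thus the failure of linearity is not confined to sets of dimension $n-1$. It occurs for regular sets of every dimension $d\in(n-1,n]$. We add some remarks.

(\textbf{R}1) The measures are built as follows. We group the Whitney cubes of size at least $2^{-k}$ into well-shaped cells, choosing the grouping of \textit{least total perimeter}. Minimality implies that all cells can simultaneously send a flow, proportional to their perimeters, towards $S$. The exit distributions of this flow replace the Frostman measures of \cite{T1}. For each $k$ these are finite problems that do not involve $f$, and $\kappa$, $\pi$ are obtained by passing to the limit. We have no closed formula for them.

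(\textbf{R}2) We do not characterize the sets for which (Q3) has a positive answer. We also do not consider weights.

(\textbf{R}3) Splitting a network into clusters with well-connected boundaries, and improving the splitting until these boundaries can be routed, is an idea from oblivious routing and vertex sparsification \cite{Ra,Mo,Chu,RST}. In general graphs it loses logarithmic factors. Lemma \ref{decomp} removes this loss in $\R^n$. That lemma is related to the decompositions of David and Semmes \cite{DS}, Friedrich \cite{Fr} and Young \cite{Yo}. The correction terms in Section 5 follow Gagliardo's construction. The proof of Theorem \ref{nolinear} iterates a Peetre-type argument along derived sets, in the spirit of Ditor's work on averaging operators \cite{Di}.

\medskip
\textbf{Structure of the paper.} \textit{Section 2} collects the preliminaries. \textit{Section 3} contains the geometric part of the proof. \textit{In Section 4} we define the trace functional, and \textit{in Section 5} the extension operator. \textit{Sections 6 and 7} contain the reverse and the direct trace theorems. \textit{In Section 8} we prove the main results.

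\section{Preliminaries}

Cubes have sides parallel to the axes and are closed unless stated otherwise. The cube with center $x$ and side $r$ is $Q_r(x)$. A cube $Q$ has side $l(Q)$ and center $x_Q$. Distances and diameters are measured in the uniform norm. We write $|E|$ for the Lebesgue measure of $E$, $u_E$ for the mean of $u$ over $E$, and $\theta:=(n-1)/n$. The symbols $C$ and $\lesssim$ refer to constants depending only on $n$, unless we say otherwise. Standard facts on $BV$ functions can be found in \cite{AFP}.

\subsection{Hausdorff content and quasicontinuity}

We set $\HH_\infty(E):=\inf\sum_i l(Q_i)^{n-1}$, the infimum being taken over countable coverings of $E$ by cubes. \textit{Quasi-everywhere} (q.e.) means outside an $\HH$-null set. By $\mathcal M$ we denote the uncentered maximal operator over cubes. The following theorem is classical; see \cite{FZ}, \cite[Sections 4.8, 4.9 and 5.6]{EG} and \cite{Ad}.

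\begin{Th}\label{FZ}
Let $u\in\W$.

{\rm(1)} Quasi-every point is a Lebesgue point of $u$. The precise representative $\overline u$ is quasicontinuous, and it is absolutely continuous on almost every line parallel to a coordinate axis.

{\rm(2)} $\HH_\infty(\{\mathcal Mu>t\})\lesssim t^{-1}\|u|\W\|$ for all $t>0$.
\end{Th}

By (2), if $u_j\to u$ in $\W$, then $\overline u_j\to\overline u$ q.e.\ along a subsequence.

\begin{Prop}\label{qc}
{\rm(1)} If $G$ is open and $\HH_\infty(G)<\eta\le1$, there is $v\ge0$ with $v\ge1$ on $G$ and $\|v|\W\|\lesssim\eta$.

{\rm(2)} A quasicontinuous function on $\R^n$ is continuous on almost every line parallel to a coordinate axis.

{\rm(3)} A quasicontinuous function on $\R^n$ that vanishes a.e.\ vanishes q.e.
\end{Prop}

\begin{proof}
For (1), add up Lipschitz bump functions of the cubes of a covering of $G$. Statement (2) holds because the projection of $G$ to a coordinate hyperplane has measure at most $\HH_\infty(G)$.

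For (3), let $h=0$ a.e., let $h$ be continuous on $\R^n\setminus G$, and let $v$ be as in (1). If $x\notin G$ and $h(x)\ne0$, then almost all of some neighborhood of $x$ lies in $G$. Hence $\{h\ne0\}\subset G\cup\{\mathcal Mv\ge1\}$, and this set has content $\lesssim\eta$.
\end{proof}

\subsection{Whitney cubes}

From now on $S$ is a nonempty closed set and $\Omega:=\R^n\setminus S$. The \textit{Whitney cubes} are the maximal dyadic cubes $Q$ with $l(Q)\le1$ and $3Q\cap S=\emptyset$. They tile $\Omega$ and form a locally finite family in $\Omega$. The sides of two touching Whitney cubes differ by a factor of at most $2$. If $l(Q)<1$, then $\operatorname{dist}(Q,S)\le3l(Q)$.

We identify a union of Whitney cubes with the family of these cubes. Intersections, differences and partitions of such unions refer to the families. A \textit{block} is a finite union of Whitney cubes, and $P(E):=\HH(\partial E)$ is its perimeter. The isoperimetric inequality gives
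\begin{equation}\label{iso}
|E|^\theta\le P(E)/2 .
\end{equation}
For unions $E,E'$ with no common cube, we denote by
\[
a(E,E'):=\sum_{Q\subset E,\ Q'\subset E'}\HH(Q\cap Q')
\]
the area of their interface. For numbers $c=(c_Q)$ indexed by the Whitney cubes we put
\[
[c]:=\sum_Q|Q|\,|c_Q|+\sum_{\{Q,Q'\}}a(Q,Q')\,|c_Q-c_{Q'}| .
\]
Fix a smooth nonnegative partition of unity $\{\varphi_Q\}$ on $\Omega$ with $\operatorname{supp}\varphi_Q\subset\frac98Q$ and $|\nabla\varphi_Q|\lesssim1/l(Q)$.

\begin{Prop}\label{whitney}
$\|\sum_Qc_Q\varphi_Q\,|W_1^1(\Omega)\|\lesssim[c]$.
\end{Prop}

\begin{proof}
On $Q$ the gradient of the sum is $\lesssim l(Q)^{-1}\sum|c_{Q'}-c_Q|$, where $Q'$ runs over the cubes touching $Q$. Two touching cubes are joined by a chain of at most $n+1$ Whitney cubes through a common point, in which consecutive cubes share a face of the smaller one. Such a face has area comparable to $l(Q)^{n-1}$. The estimate of the $L_1$-norm is immediate.
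\end{proof}

\section{Combinatorial and measure-theoretic tools}

\subsection{Cells}

\begin{Def}
A nonempty block $U$ is a \emph{cell} if the following conditions hold:

{\rm(\textbf{C}1)} $\HH(\partial U\cap R)\le36n\,l(R)^{n-1}$ for every dyadic cube $R$;

{\rm(\textbf{C}2)} $|V|^\theta\le2n\,a(V,U\setminus V)$ for every block $V\subset U$ with $|V|\le|U|/2$.
\end{Def}

The following lemma is the key to the paper.

\begin{Lm}\label{decomp}
Every block $E$ has a partition into cells $U$ with $\sum_UP(U)\le6P(E)$.
\end{Lm}

\begin{proof}
For a dyadic cube $R$, let $E_R$ be the union of the cubes of $E$ contained in $R$. If $R$ lies in a cube of $E$, then $\partial E$ does not meet $\Int R$. Otherwise $E_R$ coincides with $E$ in $\Int R$, and
\begin{equation}\label{cut}
\partial E_R\subset(\partial E\cap\Int R)\cup\partial R,\qquad
\partial(E\setminus E_R)\subset(\partial E\setminus R)\cup\partial R .
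\end{equation}

\textit{Step 1.} Suppose that $b:=\HH(\partial E\cap\Int R)>4n\,l(R)^{n-1}$ for some dyadic cube $R$. Take such a cube with the least side and remove $G:=E_R$ from $E$. By \eqref{cut} we have $P(G)\le3b/2$ and $P(E\setminus G)\le P(E)-b/2$. Hence $P(G)\le3(P(E)-P(E\setminus G))$.

By the choice of $R$, we have $\HH(\partial G\cap R')\le6n\,l(R')^{n-1}$ for all dyadic $R'\subsetneq R$. Summing over the children of $R$ gives $P(G)\le12n\,l(R)^{n-1}$. Therefore
\begin{equation}\label{upreg}
\HH(\partial G\cap R')\le12n\,l(R')^{n-1}\qquad\text{for every dyadic cube }R'.
\end{equation}
Repeat this with $E\setminus G$ for as long as possible. The final remainder also satisfies \eqref{upreg}. We obtain a partition of $E$ into blocks $G$ satisfying \eqref{upreg}, with $\sum_GP(G)\le3P(E)$.

\textit{Step 2.} Fix one of these blocks $G$. Among all partitions $\mathcal U$ of $G$ into blocks, choose one that minimizes
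\[
\Phi(\mathcal U):=\sum_{U\in\mathcal U}\bigl(P(U)-|U|^\theta\bigr).
\]
By \eqref{iso}, $\sum_UP(U)\le2\Phi(\mathcal U)\le2\Phi(\{G\})\le2P(G)$. It remains to show that each $U\in\mathcal U$ is a cell.

Let $V\subset U$ and $|V|\le|U|/2$. Splitting $U$ into $V$ and $U\setminus V$ cannot decrease $\Phi$. By the concavity of $s\mapsto s^\theta$,
\[
2a(V,U\setminus V)\ge|V|^\theta+|U\setminus V|^\theta-|U|^\theta\ge(2-2^\theta)|V|^\theta\ge|V|^\theta/n .
\]
This is (C2).

\textit{Step 3.} Let $R$ be a dyadic cube of side $l$, and put $X:=\sum_U\HH(\partial U\cap\Int R)$. If $R$ lies in a cube of $G$, then $X=0$. Otherwise we compare $\mathcal U$ with the partition consisting of $G_R$ and the blocks $U\setminus U_R$. Almost every point of $\partial R$ belongs to at most one of the blocks $U_R$, and to at most one of the blocks $U\setminus U_R$. So \eqref{cut} and \eqref{upreg} give
\begin{gather*}
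\sum_UP(U\setminus U_R)\le\sum_UP(U)-X+2nl^{n-1},\\
\sum_UP(U_R)\le X+2nl^{n-1},\qquad P(G_R)\le14nl^{n-1}.
\end{gather*}
Also, $|U\setminus U_R|^\theta\ge|U|^\theta-|U_R|^\theta\ge|U|^\theta-P(U_R)/2$. Hence the new value of $\Phi$ is at most $\Phi(\mathcal U)-X/2+17nl^{n-1}$. By minimality $X\le34nl^{n-1}$. Adding the area of $\partial R$, we get (C1).
\end{proof}

\begin{Lm}\label{celltrace}
If $U$ is a cell, then $(\diam U)^n\lesssim|U|$, and for every Lipschitz function $u$,
\begin{equation}\label{trineq}
\int_{\partial U}|u-u_U|\,d\HH\lesssim\int_U|\nabla u|\,dx .
\end{equation}
\end{Lm}

\begin{proof}
\textit{Step 1.} We claim that if $v\in BV_{\rm loc}(\R^n)$ vanishes on at least half of $U$, then
\begin{equation}\label{sob}
\|v\|_{L_{1/\theta}(U)}\lesssim|Dv|(\Int U).
\end{equation}
Let $\widetilde v$ be equal to $v_Q$ on each cube $Q$ of $U$, and let $m$ be a median of $\widetilde v$ on $U$. Applying (C2) to the level sets of $\widetilde v$ and using Minkowski's inequality, we get
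\[
\|\widetilde v-m\|_{L_{1/\theta}(U)}\le2n\sum_{\{Q,Q'\}\subset U}a(Q,Q')|v_Q-v_{Q'}| .
\]
Let $v^Q$ be the inner trace of $v$ on $\partial Q$. The last sum is at most
\[
\sum_Q\int_{\partial Q}|v^Q-v_Q|\,d\HH+\sum_{\{Q,Q'\}}\int_{Q\cap Q'}|v^Q-v^{Q'}|\,d\HH\lesssim|Dv|(\Int U),
\]
by the trace inequality in a cube. The Sobolev--Poincar\'e inequality in each cube gives the same bound for $\|v-\widetilde v\|_{L_{1/\theta}(U)}$. Thus $\|v-m\|_{L_{1/\theta}(U)}\lesssim|Dv|(\Int U)$. This implies \eqref{sob}, because $v$ vanishes on half of $U$.

\textit{Step 2.} Let $O$ be an open set of locally finite perimeter, let $x\in U\cap O$, and put $h(r):=|U\cap O\cap Q_r(x)|$. For small $r$ we have $h(r)\ge2^{-n}r^n$. Given $\gamma\in(0,2^{-n})$, let $r=r(x)$ be the least positive number with $h(r)=\gamma r^n$. Then $r\le(|U|/\gamma)^{1/n}$.

Suppose that $h(r)\le|U|/2$. Apply \eqref{sob} to $\psi\chi_O$, where $\psi$ is a cut-off function equal to $1$ on $Q_{r/2}(x)$ and supported in $Q_r(x)$, with $|\nabla\psi|\lesssim1/r$. Since $h(r/2)\ge\gamma2^{-n}r^n$, we obtain
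\[
\gamma^\theta r^{n-1}\lesssim|D\chi_O|(Q_r(x)\cap\Int U)+\gamma r^{n-1}.
\]
As $\theta<1$, we can fix $\gamma=\gamma(n)$ so small that the last term is absorbed. Then
\begin{equation}\label{local}
r^{n-1}\lesssim|D\chi_O|(Q_r(x)\cap\Int U).
\end{equation}

\textit{Step 3.} For $O=\R^n$, inequality \eqref{local} is impossible. Hence in this case each cube $Q_{r(x)}(x)$, $x\in U$, contains more than half of $U$. Any two of these cubes intersect, so $\diam U\le(|U|/\gamma)^{1/n}$.

\textit{Step 4.} Let $m$ be a median of $u$ on $U$. For almost every $t>m$, Step 2 applies to $O=\{u>t\}$ and yields \eqref{local} at each $x\in\partial U\cap O$. By Vitali's covering lemma and (C1),
\[
\HH(\partial U\cap O)\lesssim|D\chi_O|(\Int U).
\]
The same holds for $O=\{u<t\}$ with $t<m$. The coarea formula now gives \eqref{trineq} with $m$ in place of $u_U$. Finally, $P(U)\lesssim(\diam U)^{n-1}\lesssim|U|^\theta$, and by \eqref{sob} applied to $(u-m)_\pm$,
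\[
|U|^\theta|u_U-m|\le\|u-m\|_{L_{1/\theta}(U)}\lesssim\int_U|\nabla u|\,dx .\qedhere
\]
\end{proof}

\subsection{Minimal decompositions}

We adjoin to $\R^n$ an isolated point $\dagger$. \textit{All functions are taken to be zero at $\dagger$.}

Fix a dyadic cube $Q^0$ of side $1$ and $k\in\mathbb N$. Let $E_k$ be the block formed by the Whitney cubes $Q\subset Q^0$ with $l(Q)\ge2^{-k}$. Let $\mathcal U_k$ be a partition of $E_k$ into cells \textit{with the least total perimeter}. If $E$ is the union of a subfamily $\mathcal F\subset\mathcal U_k$, we may replace $\mathcal F$ by the partition of $E$ given by Lemma \ref{decomp}. Hence
\begin{equation}\label{cheeger}
\sum_{U\in\mathcal F}P(U)\le6P\Bigl(\bigcup_{U\in\mathcal F}U\Bigr)\qquad\text{for every }\mathcal F\subset\mathcal U_k .
\end{equation}

\begin{Prop}\label{flow}
There are probability measures $\omega^k_U$, $U\in\mathcal U_k$, on the set
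\[
\{x\in Q^0:\operatorname{dist}(x,S)\le2^{2-k}\}\cup\{\dagger\}
\]
such that, for every Lipschitz function $u$,
\begin{equation}\label{finite}
\sum_{U\in\mathcal U_k}\Bigl(\int_{\partial U}|u-u_U|\,d\HH+P(U)\int|u-u_U|\,d\omega_U^k\Bigr)\lesssim\|u|W_1^1(\Int Q^0)\| .
\end{equation}
\end{Prop}

\begin{proof}
Consider a network whose vertices are the cells, a source and a sink. Join the source to $U$ with capacity $P(U)/6$. Join $U$ to $U'$ with capacity $a(U,U')$. Join $U$ to the sink with capacity $\HH(\partial U\cap\partial E_k)$. By \eqref{cheeger}, every cut has capacity at least $\sum_UP(U)/6$. By the max-flow min-cut theorem \cite{FF}, some flow saturates all edges at the source. Decompose this flow into simple paths.

Given $U$, choose a path whose first cell is $U$, with probability proportional to its flow. Let $U'$ be the last cell of the path, and choose a point $x\in\partial U'\cap\partial E_k$ uniformly at random. If $x\in\partial Q^0$, replace $x$ by $\dagger$. Otherwise $x$ lies in a Whitney cube of side less than $2^{-k}$, so $\operatorname{dist}(x,S)\le2^{2-k}$. Let $\omega_U^k$ be the distribution of the resulting point.

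We apply the triangle inequality along each path. Since no edge carries more than its capacity,
\begin{align*}
\frac16\sum_UP(U)\int|u-u_U|\,d\omega_U^k
&\le\sum_{\{U,U'\}}a(U,U')|u_U-u_{U'}|\\
&\quad+\sum_U\int_{\partial U\cap\partial E_k}|u-u_U|\,d\HH+\int_{\partial Q^0}|u|\,d\HH\\
&\le\sum_U\int_{\partial U}|u-u_U|\,d\HH+\int_{\partial Q^0}|u|\,d\HH .
\end{align*}
Now \eqref{finite} follows from Lemma \ref{celltrace} and the trace inequality in $Q^0$.
\end{proof}

\subsection{Admissible systems}

Suppose that the family of all Whitney cubes is partitioned into finite or infinite subfamilies. We call their unions $U$ \textit{clusters}, and we assume that each cluster lies in a dyadic cube $Q^U$ of side $1$. Suppose that to each cluster we assign a finite measure $\sigma_U$ on $S\cap Q^U$ and a probability measure $\omega_U$ on $(S\cap Q^U)\cup\{\dagger\}$. We put
\begin{equation}\label{w}
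\beta_U:=\HH\lfloor_{\partial U\cap\Omega},\qquad
w_U:=\beta_U(\Omega)+\sigma_U(S)=\sum_{U'\ne U}a(U,U')+\sigma_U(S).
\end{equation}
The measure $\sigma_U$ represents the part of the boundary of $U$ that lies on $S$. We write $U_k\to U$ if each Whitney cube belongs, for all large $k$, either to both $U_k$ and $U$ or to neither.

\begin{Def}
Let $A\ge1$. The system $\{U,\sigma_U,\omega_U\}$ is \emph{$A$-admissible} if the following conditions hold:

{\rm(\textbf{S}1)} $(\diam U)^n\le A|U|$ and $(\diam U)^{n-1}\le Aw_U<+\infty$ for each $U$;

{\rm(\textbf{S}2)} for each $U$ there are blocks $U_k\subset Q^U$ such that $U_k\to U$ and $\HH\lfloor_{\partial U_k\setminus\partial U}\to\sigma_U$ weakly;

{\rm(\textbf{S}3)} for every compactly supported Lipschitz function $u$,
\begin{equation}\label{S3}
\sum_U\int|u-u_U|\,d(\beta_U+\sigma_U+w_U\omega_U)\le A\|u|\W\| .
\end{equation}
\end{Def}

\begin{Th}\label{exist}
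Every nonempty closed set $S$ has an $A$-admissible system with $A=A(n)$.
\end{Th}

\begin{proof}
We work in one cube $Q^0$ at a time. Pass to a subsequence of indices $k$ such that any two Whitney cubes in $Q^0$ lie in the same cell of $\mathcal U_k$ either for all large $k$ or for no large $k$. This defines an equivalence relation, and its classes are the clusters. Fix a cube in each cluster $U$, and let $U_k\in\mathcal U_k$ be the cell containing it. Then $U_k\to U$, and so $|U_k\triangle U|\to0$. Distinct clusters have distinct cells $U_k$ for large $k$.

By (C1), $P(U_k)\le36n$. Passing to a further subsequence, we may assume that $\HH\lfloor_{\partial U_k}$ and $\omega^k_{U_k}$ converge weakly for each $U$. Let $\omega_U$ be the second limit. It is a probability measure on $(S\cap Q^0)\cup\{\dagger\}$. Near any compact subset of $\Omega$, the sets $U_k$ and $U$ coincide for large $k$. Therefore the first limit has the form $\beta_U+\sigma_U$, where $\sigma_U$ is carried by $S\cap Q^0$. In particular $P(U_k)\to w_U$. By dominated convergence, $\HH\lfloor_{\partial U_k\cap\partial U}\to\beta_U$ in total variation. This proves (S2).

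Condition (S1) follows from Lemma \ref{celltrace} and \eqref{iso}, since $\diam U\le\liminf_k\diam U_k$. For (S3), note that $u_{U_k}\to u_U$. So we can pass to the limit in any finite number of terms of \eqref{finite}. It remains to sum over the cubes $Q^0$.
\end{proof}

\begin{Prop}\label{S3ext}
In an $A$-admissible system, the measures $\sigma_U$ and $\omega_U$ vanish on $\HH$-null subsets of $S$. Inequality \eqref{S3} holds for all $u\in\W$, with $\overline u$ in the integrand.
\end{Prop}

\begin{proof}
Let $K\subset S$ be compact with $\HH(K)=0$. There are compactly supported Lipschitz functions $u_j$, equal to $1$ on $K$, that tend to $0$ in $\W$. Then $(u_j)_U\to0$, and \eqref{S3} gives $(\sigma_U+w_U\omega_U)(K)=0$. Inner regularity proves the first claim. For the second, approximate $u$ by functions from $C_0^\infty(\R^n)$, both in norm and q.e., and apply Fatou's lemma.
\end{proof}

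\section{The trace functional and the new function space}

\textit{In Sections 4--7 we fix a closed set $S$ and an $A$-admissible system. Constants may depend on $n$ and $A$.}

On $(S\cup\{\dagger\})\times(S\cup\{\dagger\})$ we define the measure
\begin{equation}\label{Pi}
\Pi:=\sum_U\sum_{U'\ne U}a(U,U')\,\omega_U\otimes\omega_{U'}+\sum_U\sigma_U\otimes\omega_U+\sum_U|U|\,\omega_U\otimes\delta_\dagger .
\end{equation}
Let $\pi$ be the restriction of $\Pi$ to $S\times S$. For Borel sets $E\subset S$ put
\[
\kappa(E):=|E|+\Pi(E\times\{\dagger\})+\Pi(\{\dagger\}\times E).
\]
Since $f(\dagger)=0$, the functional \eqref{formula} takes the form
\[
\NN(f)=\int_S|f|\,dx+V_S(f)+\EE(f),\qquad \EE(f):=\iint|f(x)-f(y)|\,d\Pi(x,y).
\]
By Proposition \ref{S3ext}, it does not change when $f$ is altered on an $\HH$-null set.

\begin{Def}
The space $\operatorname X(S)$ consists of the quasicontinuous Borel functions $f:S\to\R$ with $\NN(f)<+\infty$, taken modulo $\HH$-null sets.
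\end{Def}

If $\EE(f)<+\infty$, the last sum in \eqref{Pi} shows that the numbers $f^U:=\int f\,d\omega_U$ are well defined.

\begin{Prop}\label{energy}
If $\EE(f)<+\infty$, then
\begin{gather}
\sum_U|U|\,|f^U|+\sum_{\{U,U'\}}a(U,U')|f^U-f^{U'}|+\sum_U\int|f-f^U|\,d\sigma_U\le\EE(f),\label{en1}\\
\sum_Uw_U\int|f-f^U|\,d\omega_U\le2\EE(f).\label{en2}
\end{gather}
\end{Prop}

\begin{proof}
The first inequality follows from Jensen's inequality. For every $y$ we have
\[
\int|f-f^U|\,d\omega_U\le2\int|f(x)-f(y)|\,d\omega_U(x).
\]
Integrate this in $y$ against $\sigma_U+\sum_{U'\ne U}a(U,U')\omega_{U'}$, a measure of mass $w_U$, and sum over $U$.
\end{proof}

\section{The extension operator}

\textit{In this section we fix $f\in\operatorname X(S)$ and $\varepsilon>0$.} By quasicontinuity and the Tietze theorem, there are open sets $G_1\supset G_2\supset\dots$ with $\HH_\infty(G_j)<2^{-j}$, and continuous functions $f_j$ on $\R^n$ with $f_j=f$ on $S\setminus G_j$.

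\subsection{Construction}

The extension will equal $f^U$ on the main part of each cluster $U$. If $U$ contains infinitely many cubes, we correct this value close to $S$.

Number the pairs $(U,i)$, $i\ge1$, by distinct positive integers $\nu=\nu(U,i)$. Put $h_{U,0}\equiv f^U$. For $i\ge1$ choose a bounded Lipschitz function $h_{U,i}$ on $\R^n$ such that
\begin{equation}\label{h}
\int|h_{U,i}-f|\,d\sigma_U<\varepsilon2^{-\nu},\qquad
|h_{U,i}-f|<2^{-\nu}\ \text{ on }(S\cap Q^U)\setminus G_\nu .
\end{equation}
This is possible for the following reason. We have $f\in L_1(\sigma_U)$ and $\sigma_U(\bigcap_jG_j)=0$, so $\int_{G_j}|f|\,d\sigma_U$ is small for large $j\ge\nu$. Fix such a $j$. Multiply $f_j$ by a cut-off function that equals $1$ on the compact set $(S\cap Q^U)\setminus G_j$ and vanishes outside a sufficiently small neighborhood of it. Then mollify.

Put $T_{U,0}:=U$. For $i\ge1$ we define inductively the \textit{tails} $T_{U,i}:=U\setminus U_k$, where $U_k$ is the block from (S2) and $k=k(U,i)$ is large. Let $b_{U,i}$ be the family of numbers equal to $(h_{U,i}-h_{U,i-1})(x_Q)$ for the cubes $Q$ of $T_{U,i}$, and to $0$ for all other Whitney cubes.

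\begin{Lm}\label{tails}
If $k$ is large enough, then:

{\rm(\textbf{T}1)} $T_{U,i}\subset T_{U,i-1}$, and all cubes of $T_{U,i}$ have side less than $2^{-\nu}$;

{\rm(\textbf{T}2)} $[b_{U,i}]\le\int|h_{U,i}-h_{U,i-1}|\,d\sigma_U+\varepsilon2^{-\nu}$;

{\rm(\textbf{T}3)} $|h_{U,i}(x_Q)-f_j(z)|<2^{1-\nu}$ whenever $Q$ is a cube of $T_{U,i}$, $j\le\nu$ and $z\in2Q\setminus G_j$.
\end{Lm}

\begin{proof}
Write $T=U\setminus U_k$. Any given finite family of cubes of $U$ lies in $U_k$ for large $k$. This proves (T1). It also shows that $|T|\to0$ and $\beta_U(T)\to0$ as $k\to\infty$, and that the sides of the cubes of $T$ tend to zero uniformly.

Let $d:=h_{U,i}-h_{U,i-1}$. The volume terms of $[b_{U,i}]$, and the terms with both cubes in $T$, contribute $O(|T|)$. Here the implied constant depends on $d$. In the remaining terms we replace $d(x_Q)$ by the values of $d$ on the common face, again with total error $O(|T|)$. The faces between $T$ and other clusters then contribute $O(\beta_U(T))$. The faces between $T$ and $U\cap U_k$ lie, up to a null set, in $\partial U_k\setminus\partial U$. By (S2), $\limsup_k[b_{U,i}]\le\int|d|\,d\sigma_U$. This proves (T2).

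By \eqref{h}, the open set
\[
\bigcap_{j\le\nu}\bigl(G_j\cup\{|h_{U,i}-f_j|<2^{-\nu}\}\bigr)
\]
contains the compact set $S\cap Q^U$. For large $k$ it therefore contains $2Q$ for every cube $Q$ of $T$. Also, for large $k$, the oscillation of $h_{U,i}$ on these cubes $2Q$ is less than $2^{-\nu}$. This proves (T3).
\end{proof}

Each \textit{layer} $T_{U,i}\setminus T_{U,i+1}$, $i\ge0$, consists of finitely many cubes, and the layers exhaust $U$. For a cube $Q$ of this layer we put $c_Q:=h_{U,i}(x_Q)$. Equivalently, $c_Q=f^U+\sum_{i\ge1}b_{U,i}(Q)$ for all cubes $Q$ of $U$.

\begin{Def}\label{ext}
The extension $F=\Ext_\varepsilon(f)$ is equal to $f$ on $S$ and to $\sum_Qc_Q\varphi_Q$ on $\Omega$.
\end{Def}

By (T2), \eqref{h} and \eqref{en1}, we have $[c]\le\EE(f)+3\varepsilon$. So Proposition \ref{whitney} gives
\begin{equation}\label{norm}
\|F|W_1^1(\Omega)\|\lesssim\EE(f)+\varepsilon .
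\end{equation}

\subsection{Fine properties of the extension}

\begin{Th}\label{Fqc}
The function $F$ is quasicontinuous on $\R^n$.
\end{Th}

\begin{proof}
Fix $j$. We shall find an open set $G\supset G_j$ with $\HH_\infty(G)\lesssim2^{-j}$ such that $F$ is continuous on $\R^n\setminus G$. For each cluster $U$, let $U^*$ be an open cube of side $4\diam U$ centered in $U$. It contains $2Q$ for every cube $Q$ of $U$. By (S1), $\HH_\infty(U^*)\lesssim w_U$ and $|U^*|\lesssim|U|$.

\textit{Step 1.} Let $\mathcal B_0$ be the family of clusters with $\omega_U(G_j)\ge1/4$. Let $v$ be the function given by Proposition \ref{qc}(1) for $G_j$, and let $U\in\mathcal B_0$.

If $v_U\le1/2$, then $\int|\overline v-v_U|\,d\omega_U\ge1/8$. By Proposition \ref{S3ext}, such clusters have total weight $\sum w_U\lesssim2^{-j}$. If $v_U>1/2$, then $\mathcal Mv\gtrsim1$ on $U^*$, and Theorem \ref{FZ}(2) applies. Hence
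\[
\HH_\infty\Bigl(\bigcup_{U\in\mathcal B_0}U^*\Bigr)\lesssim2^{-j}.
\]

\textit{Step 2.} For $m\ge1$, let $\mathcal B_m$ be the family of clusters $U\subset Q_m(0)$, $U\notin\mathcal B_0$, such that $\sup_{U^*}|f^U-f_j|>5/m$. We claim that $\sum_{U\in\mathcal B_m}w_U<+\infty$.

Take compactly supported Lipschitz functions $u$ and $\zeta$ with $|u-f_j|\le1/m$ and $\zeta=1$ on $Q_{m+10}(0)$. Discard the clusters $U\subset Q_m(0)$ for which one of the numbers
\[
\int|u-u_U|\,d\omega_U,\qquad\int|f-f^U|\,d\omega_U,\qquad\omega_U(\{\dagger\})=\int|\zeta-\zeta_U|\,d\omega_U
\]
exceeds $1/(8m)$. By \eqref{S3} and \eqref{en2}, their total weight is finite. Discard also those for which the oscillation of $u$ on $U^*$ exceeds $1/m$. By (S1) there are finitely many of them.

Let $U\notin\mathcal B_0$ be one of the remaining clusters in $Q_m(0)$. By Chebyshev's inequality there is a point $y\in(S\cap Q^U)\setminus G_j$ with $|u(y)-u_U|\le1/m$ and $|f(y)-f^U|\le1/m$. Since $f(y)=f_j(y)$, we get $|f^U-u_U|\le3/m$. Hence $|f^U-f_j|\le5/m$ on $U^*$, that is, $U\notin\mathcal B_m$. The claim follows.

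\textit{Step 3.} Remove finitely many clusters from $\mathcal B_m$, so that the remaining family $\mathcal B_m'$ has total weight less than $2^{-j-m}$. Let $G$ be the union of $G_j$ and the cubes $U^*$ with $U\in\mathcal B_0\cup\bigcup_{m\ge1}\mathcal B_m'$. Then $\HH_\infty(G)\lesssim2^{-j}$.

The function $F$ is smooth in $\Omega$ and equals $f_j$ on $S\setminus G$. So it suffices to show that $F(z)-f_j(z)\to0$ as $z\in\Omega\setminus G$ tends to a point $x\in S\setminus G$.

Fix $m\ge j$ with $m>10$ and $x\in Q_{m-10}(0)$. Let $\varphi_Q(z)\ne0$, where $Q$ belongs to the layer with indices $(U,i)$. Any finite number of layers stays away from $S$. Thus, for $z$ close to $x$, one of two cases occurs:
\begin{itemize}
\item $i\ge1$ and $\nu(U,i)\ge m$. Then $|c_Q-f_j(z)|\le2^{1-m}$ by (T3).
\item $i=0$ and $U\notin\mathcal B_m\setminus\mathcal B_m'$. Since $z\in U^*\setminus G$, we have $U\notin\mathcal B_0\cup\mathcal B_m$. Hence $|c_Q-f_j(z)|\le5/m$.
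\end{itemize}
Now $F(z)$ is a convex combination of these numbers $c_Q$, and $m$ can be taken arbitrarily large. The proof is complete.
\end{proof}

\section{The reverse trace theorem}

\begin{Th}\label{reverse}
Let $f\in\operatorname X(S)$, $\varepsilon>0$ and $F=\Ext_\varepsilon(f)$. Then $F\in\W$, $F|_S=f$ and
\[
\|F|\W\|\lesssim\NN(f)+\varepsilon .
\]
\end{Th}

\begin{proof}
Let $g$ be a line gradient of $f$ with $\int_Sg\,dx\le V_S(f)+\varepsilon$. Put $\widetilde g:=g$ on $S$ and $\widetilde g:=|\nabla F|$ on $\Omega$. By \eqref{norm},
\[
\|F\|_{L_1(\R^n)}+\|\widetilde g\|_{L_1(\R^n)}\lesssim\NN(f)+\varepsilon .
\]
On almost every line parallel to a coordinate axis, $\widetilde g$ is integrable and \eqref{linegrad} holds. By Theorem \ref{Fqc} and Proposition \ref{qc}(2), $F$ is also continuous on almost every such line.

Let $[x,y]$ be a segment of a line with these three properties. The interval with endpoints $F(x)$ and $F(y)$ is covered by $f(S\cap[x,y])$ and the sets $F(I)$, where $I$ runs over the components of $[x,y]\cap\Omega$. Therefore
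\[
|F(x)-F(y)|\le\mathcal L^1\bigl(f(S\cap[x,y])\bigr)+\sum_I\int_I|\nabla F|\,d\mathcal H^1\le\int_{[x,y]}\widetilde g\,d\mathcal H^1 .
\]
Thus $F$ is absolutely continuous on almost every such line, and $|\partial_iF|\le\widetilde g$ a.e. This proves that $F\in\W$, with the required estimate.

Both $F$ and its precise representative $\overline F$ are quasicontinuous, and they agree a.e. By Proposition \ref{qc}(3) they agree q.e. Hence $F|_S=f$.
\end{proof}

\section{The direct trace theorem}

\begin{Th}\label{direct}
If $u\in\W$ and $f=u|_S$, then $f\in\operatorname X(S)$ and $\NN(f)\lesssim\|u|\W\|$.
\end{Th}

\begin{proof}
By Theorem \ref{FZ}(1), $f$ is quasicontinuous and $|\nabla u|$ is a line gradient of $f$. It remains to estimate $\EE(f)$. Put $e_U:=\int|f-u_U|\,d\omega_U$. The terms of the three sums in \eqref{Pi} satisfy
\begin{align*}
a(U,U')\iint|f(x)-f(y)|\,d\omega_U\,d\omega_{U'}&\le a(U,U')(e_U+e_{U'})\\
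&\quad+\int_{\partial U\cap\partial U'\cap\Omega}\bigl(|\overline u-u_U|+|\overline u-u_{U'}|\bigr)\,d\HH,\\
\iint|f(x)-f(y)|\,d\sigma_U\,d\omega_U&\le\int|f-u_U|\,d\sigma_U+\sigma_U(S)\,e_U,\\
|U|\int|f|\,d\omega_U&\le\int_U|u|\,dx+|U|\,e_U .
\end{align*}
By (S1), $|U|\le(\diam U)^{n-1}\lesssim w_U$. Summing and using \eqref{w}, we obtain
\[
\EE(f)\lesssim\|u\|_{L_1}+\sum_U\int|\overline u-u_U|\,d(\beta_U+\sigma_U+w_U\omega_U).
\]
Proposition \ref{S3ext} completes the proof.
\end{proof}

\section{The main results}

\subsection{Description of the trace space}

Theorems \ref{exist}, \ref{reverse} and \ref{direct} together answer (Q1) and (Q2).

\begin{Th}\label{main}
Let $n\ge2$ and let $S\subset\R^n$ be a nonempty closed set. Then $S$ has an $A$-admissible system with $A=A(n)$. For any $A$-admissible system,
\[
\W|_S=\operatorname X(S),
\]
and there is $C=C(n,A)$ such that
\[
C^{-1}\NN(f)\le\|f\,|\,\W|_S\|\le C\NN(f)\qquad\text{for all }f\in\operatorname X(S).
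\]
\end{Th}

In particular, one pair of measures determines the cost of separating any two complementary closed parts of $S$.

\begin{Ca}
Let $S$ be the union of disjoint closed sets $S_0$ and $S_1$. The infimum of $\|F|\W\|$, over all $F$ with trace $0$ on $S_0$ and $1$ on $S_1$, is comparable to
\[
\kappa(S_1)+\pi(S_0\times S_1)+\pi(S_1\times S_0).
\]
\end{Ca}

\begin{proof}
The function $f=\chi_{S_1}$ is continuous on $S$, and $V_S(f)=0$.
\end{proof}

\subsection{Nonexistence of linear extension operators}

By a Cantor set we mean a nonempty compact perfect nowhere dense subset of $\R$. Such a set can be Ahlfors--David regular of any dimension in $(0,1]$.

\begin{Th}\label{nolinear}
Let $\mathcal C$ be a Cantor set and $S=[0,1]^{n-1}\times\mathcal C$. Then there is no bounded linear extension operator from $\W|_S$ to $\W$.
\end{Th}

\begin{proof}
Assume that $\Ext$ is such an operator. In this proof constants may depend on $\mathcal C$ and $\Ext$. We write points as $(x,s)\in\R^{n-1}\times\R$. Let $J:=(0,1)^{n-1}$, and let $\mathcal D$ be the space of Lipschitz functions with compact support in $J$. The norms of $L_1(J)$ and $W_1^1(J)$ are denoted by $\|\cdot\|_1$ and $\|\cdot\|_{1,1}$. For a bounded gap $I$ of $\mathcal C$, let $t_I$ be its left endpoint and let $\chi^I$ be the indicator of $\mathcal C\cap(t_I,\infty)$.

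\textit{Step 1. Test functions.} Each $\chi^I$ extends to a function that rises from $0$ to $1$ on an arbitrarily short interval $(t_I,t_I+\rho)$ and is cut off to the right of $\mathcal C$. Letting $\rho\to0$, we obtain the following bounds for the trace norms, for $g\in\mathcal D$:
\begin{equation}\label{test1}
\|g\otimes\chi^I\|\lesssim\|g\|_{1,1},\qquad
\|g\otimes(\chi^I-\chi^{I'})\|\le2\|g\|_1+|t_I-t_{I'}|\,\|g\|_{1,1}.
\end{equation}
Let $g\ge0$. A \textit{test function over $g$} is a finite sum $f=\sum_\alpha g_\alpha\otimes\chi^{I_\alpha}$ with $g_\alpha\in\mathcal D$, $g_\alpha\ge0$ and $\sum_\alpha g_\alpha=g$. The numbers $t_{I_\alpha}$ are its \textit{heights}. For $t\in\mathcal C$ put
\[
\Delta_t(f):=\int_\R\Bigl\|\sum_{\alpha:\,t_{I_\alpha}<s}g_\alpha-\chi_{(t,\infty)}(s)\,g\Bigr\|_{1,1}\,ds .
\]
Since $\sum_\alpha\|g_\alpha\|_1=\|g\|_1$, the same extensions give
\begin{equation}\label{test2}
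\|f\|\lesssim\|g\|_{1,1}+\Delta_t(f).
\end{equation}

\textit{Step 2. Limit operators.} Put $\Lambda_Ig:=\Ext(g\otimes\chi^I)$. Let $\mathcal Z_0$ be the closure of the set of pairs $(\Lambda_I,t_I)$ in the product space $L_1^{\rm loc}(\R^n)^{\mathcal D}\times\R$. By \eqref{test1}, the compactness theorem in $BV$ and Tychonoff's theorem, $\mathcal Z_0$ is compact. For each $(\Lambda,t)\in\mathcal Z_0$, the map $\Lambda:\mathcal D\to BV(\R^n)$ is linear.

Let $\mathcal Z_{N+1}$ consist of the pairs $(\Lambda,t_I)$ that belong to the closure of $\{(\Lambda',t)\in\mathcal Z_N:t<t_I\}$. Every $t_I$ is a limit of smaller numbers $t_{I'}$. By compactness and induction, every $t_I$ is the second coordinate of an element of $\mathcal Z_N$, for each $N$. In particular $\mathcal Z_N\ne\emptyset$.

\textit{Step 3. Limit operators lose the trace.} Let $(\Lambda,a)\in\mathcal Z_0$, where $a=t_I$ for some gap $I$. For $H\in BV(\R^n)$, let $\tau H\in L_1(J)$ be the trace of $H$ on $J\times\{a\}$ from above. Put $\Sigma_\rho:=J\times(a,a+\rho)$. Then
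\begin{equation}\label{tau}
\Bigl\|\tau H-\frac1\rho\int_a^{a+\rho}H(\cdot,s)\,ds\Bigr\|_1\le|DH|(\Sigma_\rho).
\end{equation}
We claim that for each $g\in\mathcal D$, $g\ge0$, there is $g_1\in\mathcal D$ with $0\le g_1\le g$ and
\begin{equation}\label{loss}
\|g_1-\tau\Lambda g_1\|_1\ge\|g\|_1/5 .
\end{equation}

By \eqref{test1} and lower semicontinuity, $\Lambda':=\Lambda-\Lambda_I$ extends to a bounded operator from $L_1(J)$ to $BV(\R^n)$. Since $\chi^I(a)=0$, we have $\tau\Lambda=\tau\Lambda'$ on $\mathcal D$. Consider the measures $\sum_R|D\Lambda'(g\chi_R)|$, where $R$ runs over the dyadic cubes of side $2^{-m}$ in $[0,1]^{n-1}$. They increase with $m$ to a finite measure $\mu$. We have $|D\Lambda'(g\psi)|\le\mu$ for dyadic step functions $\psi$ with $|\psi|\le1$. By continuity the same holds for all measurable $\psi$ with $|\psi|\le1$.

Put $h_k:=\frac12g(1+\sin kx_1)$. The sequence $\Lambda'h_k$ is relatively compact in $L_1(\Sigma_\rho)$. So \eqref{tau} gives
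\[
\limsup_{k\to\infty}\Bigl|\int_J(\tau\Lambda h_k)\sin kx_1\,dx\Bigr|\le\mu(\Sigma_\rho),
\]
and $\mu(\Sigma_\rho)\to0$ as $\rho\to0$. On the other hand, $\int_Jh_k\sin kx_1\,dx\to\|g\|_1/4$. Hence \eqref{loss} holds for $g_1=h_k$ with $k$ large.

\textit{Step 4. The losses add up.} We prove the following statement by induction on $N$.

\smallskip
\textit{Let $(\Lambda,t)\in\mathcal Z_N$, $g\in\mathcal D$, $g\ge0$, $B\in BV(\R^n)$ and $\delta>0$. There is a test function $f$ over $g$, with heights in $(t-\delta,t+\delta)$ and $\Delta_t(f)<\delta$, such that $\Ext f$ lies in any prescribed $L_1^{\rm loc}$-neighborhood of $\Lambda g$ and}
\begin{equation}\label{gain}
|D(B+\Ext f)|\bigl(J\times(t-\delta,t+\delta)\bigr)\ge N\|g\|_1/5-\delta .
\end{equation}

For $N=0$ take $f=g\otimes\chi^I$, with $(\Lambda_I,t_I)$ close to $(\Lambda,t)$.

Now let $(\Lambda,a)\in\mathcal Z_{N+1}$ and $\eta:=\delta/10$. Take $g_1$ as in \eqref{loss}, and put $g_2:=g-g_1$. Choose $\rho<\delta$ with $|D(B+\Lambda g)|(\Sigma_\rho)<\eta$.

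Choose $(\Lambda_1,t_1)\in\mathcal Z_N$ close to $(\Lambda,a)$, with $t_1<a$. Apply the induction hypothesis to this pair, to $g_1$, to the function $B+\Lambda g_2$ and to a number $\delta_1<\min\{\eta,a-t_1\}$. We obtain a test function $f_1$, and we can make $H:=\Ext f_1-\Lambda g_1$ as small in $L_1^{\rm loc}$ as we wish. All heights of $f_1$ are less than $a$, so $\tau\Ext f_1=g_1$. By \eqref{loss} and \eqref{tau}, we may thus assume that $|DH|(\Sigma_\rho)\ge\|g\|_1/5-\eta$.

Put $B_1:=B+\Lambda g_2+\Ext f_1=B+\Lambda g+H$ and $O_1:=J\times(t_1-\delta_1,t_1+\delta_1)$. The open sets $O_1$ and $\Sigma_\rho$ are disjoint, and
\[
|DB_1|(O_1\cup\Sigma_\rho)\ge N\|g_1\|_1/5+\|g\|_1/5-3\eta .
\]

Next choose $(\Lambda_2,t_2)\in\mathcal Z_N$ close to $(\Lambda,a)$, with $t_1+\delta_1<t_2<a$. Choose $\delta_2<\eta$ so small that $O_2:=J\times(t_2-\delta_2,t_2+\delta_2)$ is disjoint from $O_1\cup\Sigma_\rho$. Apply the induction hypothesis to this pair, to $g_2$, to $B+\Ext f_1$ and to $\delta_2$. We obtain $f_2$, with $\Ext f_2$ as close to $\Lambda g_2$ as we wish.

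Put $f:=f_1+f_2$. Then $B+\Ext f$ is close to $B_1$ in $L_1^{\rm loc}$. By lower semicontinuity we may assume that its variation on $O_1\cup\Sigma_\rho$ is at least $|DB_1|(O_1\cup\Sigma_\rho)-\eta$. Its variation on $O_2$ is at least $N\|g_2\|_1/5-\eta$. Since $\|g_1\|_1+\|g_2\|_1=\|g\|_1$, the total is at least $(N+1)\|g\|_1/5-5\eta$.

If $t_1$ and $t_2$ were taken close enough to $a$, then $O_1$, $O_2$ and the heights of $f$ lie in the required range, and
\[
\Delta_a(f)\le2\eta+(a-t_1)\|g_1\|_{1,1}+(a-t_2)\|g_2\|_{1,1}<\delta .
\]
Also, $\Ext f$ is as close to $\Lambda g$ as we wish. The induction is complete.

\textit{Step 5.} Fix a nonzero $g\ge0$ in $\mathcal D$, and take $B=0$ and $\delta=1$. By \eqref{gain} and \eqref{test2},
\[
N\|g\|_1/5-1\lesssim\|g\|_{1,1}+1\qquad\text{for every }N.
\]
This is a contradiction.
\end{proof}

\end{document}
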